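# Automatic maximality of polar subspaces from the Hahn–Banach theorem alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simons proved the following for Banach SN spaces with a Banach SN dual: if a closed positive subspace has a negative polar, then both subspaces are maximal, and the first satisfies the negative infimum inequality. This contains the Brezis–Browder theorem and its extension to nonreflexive spaces. We give a short proof of the full theorem that uses only the Hahn–Banach extension theorem and the expansion of a quadratic form. We also recover Simons's main technical estimate, with optimal constants.

## 1. The theorem and its history

All spaces are real. A *Banach SN space* $(B,L)$ is a nonzero Banach space $B$ with a linear map $L:B\to B^*$ such that $\|L\|\le1$ and $\langle b,Lb'\rangle=\langle b',Lb\rangle$ for all $b,b'\in B$. Put $q_L(b)=\frac12\langle b,Lb\rangle$.

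A nonempty set $S\subset B$ is *$L$-positive* if $q_L(s-s')\ge0$ for all $s,s'\in S$. It is *maximally $L$-positive* if, in addition, no strictly larger set is $L$-positive.

A Banach SN space $(B^*,\widetilde L)$ is a *Banach SN dual* of $(B,L)$ if
$$\langle Lb,\widetilde Ly\rangle=\langle b,y\rangle\qquad(b\in B,\ y\in B^*).$$
We fix such a pair throughout and put $\Lambda=-\widetilde L$. The *polar* of a linear subspace $A\subset B$ is
$$A^0=\{z\in B^*:\langle a,z\rangle=0\text{ for all }a\in A\}.$$

**Theorem 1** (Simons [6, Theorem 5.9]). *Let $A$ be a closed linear $L$-positive subspace of $B$, and suppose that $A^0$ is $\Lambda$-positive. Then:*

- **(a)** *$A$ is maximally $L$-positive.*
- **(b)** *$A^0$ is maximally $\Lambda$-positive.*
- **(c)** *$\inf_{a\in A}q_{\widetilde L}(La-c)\le0$ for every $c\in B^*$.*

### Previous proofs

The main example is $B=E\times E^*$, where $L$-positivity is monotonicity. For reflexive $E$, part (a) is the hard half of the theorem of Brezis and Browder [3]. Yao [10] gave a simpler proof in that setting, which includes (b). Simons [4] extended this to symmetrically self-dual spaces, using reflexivity to minimize a penalized convex function and then applying Rockafellar's formula for the subdifferential of a sum.

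For arbitrary $E$, parts (a) and (c) are due to Bauschke, Borwein, Wang and Yao [1, 2]. Their argument uses a quadratic penalty, the Brøndsted–Rockafellar theorem, the sum formula and duality maps. For Banach SN spaces, Simons [5] proved (a), and proved (c) under an extra hypothesis.

The full theorem is in [6], whose proof is the simplest we know in this generality. It adds the penalty $2\eta\|\cdot\|$ to a convex function supported on a translate of $A$ and computes the subdifferentials of both terms. It then applies the Brøndsted–Rockafellar theorem and the sum formula to obtain an estimate [6, Lemma 5.5], from which the theorem follows.

There are two later treatments. The paper [7, Section 9] deduces a criterion for $r_L$-density, valid even without an SN dual, from the quasidensity of subdifferentials. We do not consider that extension. The paper [8, Section 10] shortens the proof of [2] for $E\times E^*$, and it too works with subdifferentials.

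### What is new

The contribution is the proof. We deduce Theorem 1 from one inequality, Lemma 2, which holds for every linear subspace, whether or not it is closed or positive. The argument uses no penalty function, convexity of the quadratic form, subdifferential, conjugate function, sum formula or variational principle. It uses neither completeness nor weak compactness.

The estimate on which [6] is based is no longer needed. It becomes a short consequence of the theorem, with its error term $3\eta\|c\|+5\eta^2$ improved to the optimal $\eta\|c\|+\frac12\eta^2$ (Proposition 5).

The proof of Lemma 2 is modelled on the classical proof of the projection theorem in Hilbert space, in which a near-minimizer is nearly orthogonal to the subspace. The reduction of (b) to (a) by passing to a hyperplane is Simons's idea [6], and we prove it in full.

## 2. Notation

We use the Hahn–Banach theorem in two forms. Let $A$ be a linear subspace of $B$.

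- **(H1)** Every bounded linear functional on $A$ extends to an element of $B^*$ with the same norm.
- **(H2)** For each $d\in B$ there is $z\in A^0$ with $\|z\|\le1$ and $\langle d,z\rangle=\operatorname{dist}(d,A)$.

The second is the first applied to the functional $a+td\mapsto t\operatorname{dist}(d,A)$ on $A+\mathbb Rd$.

For $x,y\in B^*$ write
$$[x,y]=\langle x,\widetilde Ly\rangle,\qquad Q(x)=[x,x]=2q_{\widetilde L}(x).$$
The map $L$ is an isometry, since
$$\|b\|=\sup_{\|y\|\le1}\langle b,y\rangle=\sup_{\|y\|\le1}[Lb,y]\le\|Lb\|\le\|b\|.$$
We therefore identify $b$ with $Lb$ and regard $B$ as a subspace of $B^*$. Then $Q=2q_L$ on $B$. All that we use about the bilinear form is that, for $x,y\in B^*$ and $b\in B$,
$$[x,y]=[y,x],\qquad |[x,y]|\le\|x\|\,\|y\|,\qquad [b,y]=\langle b,y\rangle. \tag{1}$$

We say *positive* for $L$-positive and *negative* for $\Lambda$-positive. Thus a linear subspace is positive when $Q\ge0$ on it, and negative when $Q\le0$ on it. Since $A=-A$, part (c) says that $\inf Q(c+A)\le0$ for all $c\in B^*$.

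## 3. The proof

**Lemma 2.** *For every linear subspace $A\subset B$ and every $c\in B^*$,*
$$\inf Q(c+A)\le\sup Q(A^0).$$

*Proof.* Let $m=\inf Q(c+A)$. We may assume $m>-\infty$. Given $\varepsilon>0$, choose $a_0\in A$ with $Q(c+a_0)\le m+\varepsilon^2$. The polynomial $t\mapsto Q(c+ta_0)$ is bounded below, so it attains its minimum at some $t_0$, where its derivative $2[a_0,c+t_0a_0]$ vanishes. With $a=t_0a_0$ and $x=c+a$, we get
$$m\le Q(x)\le m+\varepsilon^2,\qquad [a,x]=0. \tag{2}$$

If $h\in A$ and $\|h\|\le1$, then $x-\varepsilon h\in c+A$, so
$$m\le Q(x-\varepsilon h)=Q(x)-2\varepsilon[h,x]+\varepsilon^2Q(h)\le m+2\varepsilon^2-2\varepsilon[h,x].$$
Hence $[h,x]\le\varepsilon$ for all such $h$. In other words, the restriction of the functional $x$ to $A$ has norm at most $\varepsilon$. By (H1) there is $e\in B^*$ that agrees with $x$ on $A$ and has $\|e\|\le\varepsilon$.

Now $x-e\in A^0$. Also $[a,e]=[a,x]=0$, so $[x,e]=[c,e]$. Therefore
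$$\sup Q(A^0)\ge Q(x-e)=Q(x)-2[c,e]+Q(e)\ge m-2\varepsilon\|c\|-\varepsilon^2 .$$
Let $\varepsilon\to0$. ∎

**Proof of Theorem 1.**

**(c)** Since $Q\le0$ on $A^0$, this follows at once from Lemma 2.

**(a)** Let $d\in B\setminus A$. Since $A$ is closed, $\delta=\operatorname{dist}(d,A)>0$. By (H2) and scaling, there is $z\in A^0$ with $\|z\|\le\delta$ and $[d,z]=\delta^2$. For every $a\in A$,
$$Q(d+z+a)=Q(d+a)+2\delta^2+Q(z)\ge Q(d+a)+\delta^2.$$
Part (c), with $c=d+z$, now gives $\inf Q(d+A)\le-\delta^2<0$. So $A\cup\{d\}$ is not positive.

**(b)** Suppose that $c\in B^*\setminus A^0$ and that $A^0\cup\{c\}$ is negative. Then $Q\le0$ on $A^0+\mathbb Rc$, because $Q(z+tc)=t^2Q(c+z/t)\le0$ for $z\in A^0$ and $t\ne0$.

Choose $d\in A$ with $[d,c]=1$, and put $N=\{a\in A:[a,c]=0\}$. Then $N$ is a closed positive subspace and $A=N\oplus\mathbb Rd$. If $y\in N^0$, the functional $y-[d,y]c$ vanishes on $N$ and at $d$, so it lies in $A^0$. Thus $N^0\subset A^0+\mathbb Rc$, and so $N^0$ is negative.

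By (a), applied to $N$, the subspace $N$ is maximally positive. This is impossible, since it is properly contained in the positive subspace $A$. ∎

**Why no penalty is needed.** In Lemma 2 we have no bound on $\|a\|$ as $\varepsilon\to0$, so the estimate $|[a,e]|\le\varepsilon\|a\|$ would be useless. Minimizing along the line through $a_0$ gives the exact orthogonality in (2), and the Hahn–Banach extension preserves it. The term $[a,e]$ is therefore zero, and the size of $a$ never matters.

## 4. Consequences

Nothing in this section is needed for Theorem 1. We include it to show that the other principal results of [6] also follow without convex analysis. The deductions of Corollaries 3 and 4 are those of [6].

**Corollary 3** ([6, Corollaries 5.11 and 5.12]). *For a closed positive linear subspace $A\subset B$, the following are equivalent.*

1. *$A^0$ is negative.*
2. *$A^0$ is maximally negative.*
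3. *$\inf Q(c+A)\le0$ for all $c\in B^*$.*
4. *$A$ is maximally positive and condition 3 holds.*

*If $L(B)=B^*$, they are also equivalent to maximal positivity of $A$.*

*Proof.* Theorem 1 gives 1⇒2 and 1⇒4, while 2⇒1 and 4⇒3 are trivial. If $z\in A^0$ and $a\in A$, then $Q(z+a)=Q(z)+Q(a)\ge Q(z)$. This gives 3⇒1.

Finally, suppose that $L(B)=B^*$ and $A$ is maximally positive. For each $c\in B^*$, either $c\in A$, so that $0\in c+A$, or $Q(c-a)<0$ for some $a\in A$. Hence condition 3 holds. ∎

Now let $E$ be a nonzero Banach space and $A\subset E\times E^*$ a linear subspace. Its *adjoint* is
$$A^{\mathrm T}=\{(y^{**},y^*)\in E^{**}\times E^*:\langle x,y^*\rangle=\langle x^*,y^{**}\rangle\text{ for all }(x,x^*)\in A\}.$$
Write $\widehat x$ for the canonical image of $x$ in the bidual. The subspace $A$ is *of type (NI)* if
$$\inf_{(x,x^*)\in A}\langle x^*-y^*,\widehat x-y^{**}\rangle\le0\qquad\text{for all }(y^*,y^{**})\in E^*\times E^{**}.$$

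**Corollary 4** ([6, Theorem 6.4, Corollaries 6.6 and 6.7]). *For a closed monotone linear subspace $A\subset E\times E^*$, the following are equivalent.*

1. *$A^{\mathrm T}$ is monotone.*
2. *$A^{\mathrm T}$ is maximally monotone in $E^{**}\times E^*$.*
3. *$A$ is of type (NI).*
4. *$A$ is maximally monotone and of type (NI).*

*If $E$ is reflexive, they are also equivalent to maximal monotonicity of $A$.*

*Proof.* Give $B=E\times E^*$ and $B^*=E^*\times E^{**}$ their $\ell^2$ product norms, and put
$$L(x,x^*)=(x^*,\widehat x),\qquad \widetilde L(y^*,y^{**})=(y^{**},\widehat{y^*}).$$
Then
$$[(y^*,y^{**}),(w^*,w^{**})]=\langle y^*,w^{**}\rangle+\langle w^*,y^{**}\rangle,$$
so (1) holds and $Q(y^*,y^{**})=2\langle y^*,y^{**}\rangle$.

The positive subsets of $B$ are the nonempty monotone sets, and type (NI) is condition 3 of Corollary 3. The linear bijection $(y^{**},y^*)\mapsto(y^*,-y^{**})$ maps $A^{\mathrm T}$ onto $A^0$, and under it nonempty monotone sets correspond exactly to negative sets. If $E$ is reflexive, then $L$ is onto. Now apply Corollary 3. ∎

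Finally, under the hypotheses of Theorem 1, [6, Lemma 5.5] states that for $d\in B$, $c\in B^*$ and $\eta>0$ there is $b\in A-d$ with
$$\eta\operatorname{dist}(d,A)+q_{\widetilde L}(Lb-c)\le3\eta\|c\|+5\eta^2.$$
The next result implies this, because its right-hand side is strictly smaller.

**Proposition 5.** *Under the hypotheses of Theorem 1, for all $d\in B$, $c\in B^*$ and $\eta>0$,*
$$\eta\operatorname{dist}(d,A)+\inf_{b\in A-d}\tfrac12Q(b-c)\le\eta\|c\|+\tfrac12\eta^2 .$$
*Equality can occur for every value of $\eta$ and of $\|c\|$.*

*Proof.* Let $\delta=\operatorname{dist}(d,A)$. By (H2) there is $z\in A^0$ with $\|z\|\le\eta$ and $[d,z]=\eta\delta$. For $b\in A-d$ we have $[b,z]=-\eta\delta$, so
$$\begin{aligned}Q(b-c-z)&=Q(b-c)+2\eta\delta+2[c,z]+Q(z)\\&\ge Q(b-c)+2\eta\delta-2\eta\|c\|-\eta^2.\end{aligned}$$
By Theorem 1(c), the infimum of the left side over $b\in A-d$ is at most $0$. This proves the inequality.

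For equality, take $B=\mathbb R$, $L=\widetilde L=-\mathrm{id}$ and $A=\{0\}$, so that $Q(x)=-x^2$. With the identification of Section 2, take $c\le0$ and $d=\eta-c$. The left side is then $\eta(\eta+|c|)-\frac12\eta^2=\eta|c|+\frac12\eta^2$. ∎

The special case $\inf q_L(A-d)\le-\frac12\operatorname{dist}(d,A)^2$, which appeared in the proof of (a), is known in $E\times E^*$ for all maximally monotone operators of type (NI). See Yang [9], where it is derived from quasidensity.
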